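\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\newcommand{\kks}[1]{g^{(k)}_{#1}}
\newcommand{\kkt}[1]{\tilde g^{(k)}_{#1}}
\newcommand{\Pk}{\mathcal{P}_k}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\core}{\mathfrak{c}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tW}{\widetilde W}
\newcommand{\Wf}{W_{\mathrm f}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\BH}{{\bullet}{\circ}}
\newcommand{\HB}{{\circ}{\bullet}}
\newcommand{\HH}{{\circ}{\circ}}
\newcommand{\BB}{{\bullet}{\bullet}}
\DeclareMathOperator{\minindex}{minindex}
\DeclareMathOperator{\wt}{wt}
\renewcommand{\emptyset}{\varnothing}

\title[Factorization formulas of $K$-$k$-Schur functions]{Factorization formulas of $K$-$k$-Schur functions for arbitrary partitions}
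\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a union of $k$-rectangles and $\la$ a $k$-bounded partition.
Takigiku showed that the $K$-$k$-Schur function $\kks{P}$ divides $\kks{P\cup\la}$, and computed the quotient for special $\la$.
We determine the quotient for all $P$ and $\la$: its coefficients count marked chains in the strong order.
When $P$ is a single $k$-rectangle, the quotient is the sum over an explicit strong order interval.
This proves Takigiku's positivity conjecture and his interval conjecture.
The chain formula holds in the equivariant $K$-homology of the affine Grassmannian of every simple type, whereas type $A$ is the only type in which the interval property holds at every node.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a positive integer $k$, put $n=k+1$, and let $\Pk$ be the set of partitions with all parts at most $k$.
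The \textit{$K$-$k$-Schur functions} $\kks{\la}$ ($\la\in\Pk$) form an inhomogeneous basis of $\Z[h_1,\dots,h_k]$.
Lam, Schilling and Shimozono \cite{LSS} introduced them as the Schubert basis of ideal sheaves in the $K$-homology of the affine Grassmannian of $SL_n$, and Morse \cite{Mo} developed their combinatorics.
Their top degree parts are the $k$-Schur functions, which satisfy $s^{(k)}_{R_t\cup\la}=s^{(k)}_{R_t}s^{(k)}_\la$ \cite[Theorem 40]{LM}.
Here $R_t=(t^{n-t})$, $1\le t\le k$, is a \textit{$k$-rectangle}, and $\cup$ merges the parts of two partitions.

The $K$-theoretic counterpart of this identity was taken up by Takigiku \cite{T1}. Let
\[
P=R_{t_1}^{a_1}\cup\dots\cup R_{t_d}^{a_d}\qquad(1\le t_1<\dots<t_d\le k,\ a_i\ge1).
\]
He proved that $\kks{P}$ divides $\kks{P\cup\la}$, so that
\begin{equation}\label{eq:def-a}
\kks{P\cup\la}=\kks{P}\sum_{\mu\in\Pk}a_{P,\la,\mu}\,\kks{\mu}
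\end{equation}
for some integers $a_{P,\la,\mu}$, and he posed the following questions.

\vspace{2mm}
\noindent{\bf Question 1} (\cite[Question $1'$, Conjecture 32]{T1}).
{\it What are the numbers $a_{P,\la,\mu}$? Are they nonnegative?}

\vspace{2mm}
\noindent{\bf Question 2} (\cite[Conjecture 33]{T1}).
{\it Is $\kks{R_t\cup\la}/\kks{R_t}$ the sum of the $\kks{\mu}$ over an interval of the strong order?}

\vspace{2mm}
The quotient is computed in \cite[Theorems 23 and 30]{T1} when the partition obtained from $\la$ by deleting its last part fits in a $k$-rectangle and has all its parts larger than $t_d$.
The sequel \cite{T2} allows parts equal to $t$ when $P=R_t$.
Later work on factorization concerns the sums $\kkt{\la}=\sum_{\mu\le\la}\kks{\mu}$, which represent structure sheaves.
They satisfy $\kkt{R_t\cup\la}=\kkt{R_t}\kkt{\la}$ \cite{T3}, and this holds equivariantly and in all types \cite{ISY}.
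For $\kks{\la}$ itself there are now a raising operator formula \cite{BMS}, a proof of $k$-Schur positivity \cite{BG} and an equivariant Pieri rule \cite{Br}, but to our knowledge the two questions have remained open.
We answer both of them for all $P$ and $\la$.

Each $\la\in\Pk$ corresponds to an $n$-core $\core(\la)$ and to an affine permutation $w_\la$ with $w_\la(1)<\dots<w_\la(n)$ (see Section \ref{sec:windows}).
The \textit{strong order} $\le$ is inclusion of cores.
If $\la$ covers $\mu$, then there are unique $1\le p<q\le n$ and $r\ge1$ with
\[
w_\mu(p)=w_\la(q)-rn,\qquad w_\mu(q)=w_\la(p)+rn,
\]
and the other $n-2$ values agree.
Define the \textit{bond} of the cover by $b=\#\{i\mid p\le t_i<q\}$.
For $0\le i\le k$ put $c_i=r-1$ if $p\le i<q$, and $c_i=r$ otherwise.
A \textit{mark} on the cover is an integer $m$ with $0\le m<b$, and the marked cover has the \textit{label}
\[
\tfrac1b\,(m,c_0,c_1,\dots,c_k).
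\]
A \textit{$P$-chain} from $\la$ to $\mu$ is a sequence of marked covers $\la=\la^{(0)}\gtrdot\dots\gtrdot\la^{(l)}=\mu$, $l\ge0$, whose labels strictly decrease in lexicographic order.

\begin{theo}\label{thm:chains}
For all $P$ and all $\la,\mu\in\Pk$, the coefficient $a_{P,\la,\mu}$ is the number of $P$-chains from $\la$ to $\mu$. In particular $a_{P,\la,\mu}\ge0$.
\end{theo}

\begin{theo}\label{thm:interval}
For every $\la\in\Pk$ and $1\le t\le k$ there is $\nu=\minindex(\la,t)\in\Pk$ with
\[
\kks{R_t\cup\la}=\kks{R_t}\sum_{\nu\le\mu\le\la}\kks{\mu}.
\]
The interval consists of those $\mu\le\la$ for which $\core(\la)/\core(\mu)$ has no cell of content $x-1$ or $x$, for any $x$ in
\[
\{w_\la(q)+rn\mid t<q\le n,\ r\ge0\}\cup\{w_\la(p)-rn\mid 1\le p\le t,\ r\ge1\}.
\]
\end{theo}

The bottom element $\nu$ is found by a greedy procedure (Proposition \ref{prop:terminal}).
Theorem \ref{thm:chains} is a specialization of Theorem \ref{thm:general}, which gives a cancellation-free positive formula in the torus-equivariant $K$-homology of the affine Grassmannian of any simple type.
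We also settle the four further expectations in \cite[Section 6]{T1}: three are true, and one is false as stated but true for the weak order.

Our chains and their labels are modelled on the lexicographic $\la$-chains of Lenart and Postnikov \cite{LP}.
Lenart and Shimozono \cite{LS} extended that Chevalley formula to dominant and antidominant weights of Kac--Moody algebras, and left open the weights of level zero, which are the ones needed here.
(For level zero weights on semi-infinite flag manifolds see \cite{LNS}.)
We give a direct proof using Yang--Baxter elements similar to those of \cite{LLT}.
The point is that for our weights no negative term occurs among the affine Grassmannian elements, and all other terms vanish.
Theorem \ref{thm:interval} has a precedent in the finite symmetric group: Pons \cite{Po} showed that the Monk rule for Grothendieck polynomials, written by Lascoux as a mixed product of $0$-Hecke generators, is supported on a Bruhat interval.
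A mixed product also appears in our proof, but the argument for the existence of a least element is different.

Section \ref{sec:prel} fixes notation.
Section \ref{sec:general} factors out a translation and proves a wall-crossing lemma.
Theorems \ref{thm:chains} and \ref{thm:interval} are proved in Sections \ref{sec:chains} and \ref{sec:interval}.
Section \ref{sec:discuss} treats the remaining expectations of \cite{T1} and the other types, and the appendix contains examples.

\section{Preliminaries}\label{sec:prel}

We use \cite{BB} for Coxeter groups and \cite[Chapter 2]{Book} for cores.

\subsection{Affine Weyl groups}

Take an irreducible root system with simple roots $\alpha_i$ ($i\in I=\{1,2,\dots\}$), Weyl group $\Wf$, and fundamental weights and coweights $\varpi_i,\varpi_i^\vee$.
Let $L$ and $L^\vee$ be the weight and coweight lattices.
In type $A_{n-1}$ we use instead the lattices $L=L^\vee=\Z^n$ of $GL_n$, with $\varpi_i=\varpi_i^\vee=(1^i,0^{n-i})$.

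Let $W=\langle s_i\mid i\in I\cup\{0\}\rangle$ be the affine Weyl group, and let $\tW=L^\vee\rtimes\Wf=\Omega\ltimes W$ be its extension by the group $\Omega$ of length zero elements.
The translation by $\gamma\in L^\vee$ is written $\tau_\gamma$.
It sends the affine root $\alpha+r\delta$ to $\alpha+(r-\pr{\gamma}{\alpha})\delta$.
The group $\tW$ acts on $L$ through $\Wf$, and an affine root is regarded as an element of $L$ by setting $\delta=0$.

Let $W^0\subset W$ and $\tW^0=\Omega W^0$ be the sets of minimal representatives of cosets $x\Wf$.
An element of $\tW^0$ keeps all finite positive roots positive. Hence
\begin{equation}\label{eq:inv}
x\in\tW^0,\ \beta>0,\ x\beta<0\quad\Longrightarrow\quad \beta=r\delta-\alpha\ \text{ with $\alpha$ a finite positive root, } r\ge1 .
\end{equation}
If $\gamma$ is antidominant and $x\in\tW^0$, then $x\tau_\gamma\in\tW^0$ and $l(x\tau_\gamma)=l(x)+l(\tau_\gamma)$.

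We write $s_i\cdot v$ for the action on $W^0\simeq W/\Wf$.
When $i$ is understood, $v\dn$ denotes the smaller of $v$ and $s_i\cdot v$.
The lifting property says that if $s_i\cdot w>w$, then
\begin{equation}\label{eq:lift}
v\le s_i\cdot w\iff v\dn\le w .
\end{equation}

\subsection{Ideal sheaf classes}

Let $R=\Z[L]=\bigoplus_\nu\Z e^\nu$, and let $\mathbb A$ be the group algebra of $L^\vee$ over the fraction field of $R$, with basis $\mathsf y^\gamma$.
The group $\tW$ acts on $\mathbb A$ by
$(\tau_\gamma u)(f\mathsf y^{\gamma'})=u(f)\mathsf y^{\gamma+u\gamma'}$ for $u\in\Wf$.
The operators
\[
T_i=(1-e^{\alpha_i})^{-1}(s_i-1)\qquad(i\in I\cup\{0\})
\]
satisfy $T_i^2=-T_i$ and the braid relations.
So $T_w$ is defined for $w\in W$, and we put $T_{\sigma w}=\sigma T_w$ for $\sigma\in\Omega$.
Multiplication by a $\Wf$-invariant element of $\mathbb A$ commutes with all these operators. Define
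\[
\xi_x=T_x\cdot1\qquad(x\in\tW^0).
\]
Since $T_i\cdot1=0$ for $i\in I$, any finite sum $f=\sum_{v\in W^0}f(v)\xi_v$ with $f(v)\in\Z$ satisfies
\begin{equation}\label{eq:action}
(T_i+1)f=\sum_v f(v\dn)\,\xi_v,\qquad T_if=\sum_v\bigl(f(v\dn)-f(v)\bigr)\,\xi_v .
\end{equation}

\subsection{Windows, cores and $k$-rectangles}\label{sec:windows}

In type $A_{n-1}$, the group $\tW$ consists of the bijections $w\colon\Z\to\Z$ with $w(p+n)=w(p)+n$.
Here $\tau_\gamma(p)=p+n\gamma_p$ for $1\le p\le n$, and $\Omega$ is the group of shifts.
The list $(w(1),\dots,w(n))$ is the \textit{window} of $w$.
We have $w\in W^0$ exactly when the window is increasing and has sum $1+\dots+n$.

For $w\in W^0$, call the elements of $B_w=w(\Z_{\le0})$ \textit{beads} and the other integers \textit{holes}.
A \textit{runner} is a residue class modulo $n$.
On the runner of $w(p)$, the first hole is $w(p)$, and the last bead $w(p)-n$ is called a \textit{top}.
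The bijection $\la\mapsto w_\la$ from $\Pk$ to $W^0$ is given by $B_{w_\la}=\{\core(\la)_i-i+1\mid i\ge1\}$.

Put $N_w(c)=\#\{x\in B_w\mid x>c\}$.
Then $v\le w$ if and only if $N_v(c)\le N_w(c)$ for all $c$.
In that case $N_w(c)-N_v(c)$ is the number of cells of content $c$ in the skew shape between the two cores.
Counting runner by runner gives
\begin{equation}\label{eq:tops}
N_w(c-n)-N_w(c)=\#\{p\mid w(p)>c\}\qquad(1\le p\le n).
\end{equation}
\textit{Conjugation} replaces $B_w$ by $\{1-x\mid x\notin B_w\}$.
It transposes the core, preserves the strong order, and exchanges $s_i$ with $s_{-i}$.

Let $w=w_\la$. The part of $\la$ belonging to a bead $x$ is the number of holes in $(x-n,x)$, which is $\#\{p\mid w(p)<x\}$.
So the multiplicity of $s$ in $\la$ is the number of beads in $(w(s),w(s+1))$.
Subtracting $n$ from $w(1),\dots,w(s)$ raises this multiplicity by $n-s$ and preserves the others. Therefore
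\begin{equation}\label{eq:rect}
w_\la\,\tau_{-\varpi_s^\vee}=\sigma\, w_{R_s\cup\la}
\end{equation}
for a shift $\sigma$ independent of $\la$.
Moreover $\la$ has the form $R_s\cup\mu$ if and only if $w(s+1)>w(s)+n$.

\subsection{$K$-$k$-Schur functions}

The link with geometry and with symmetric functions is the following result of \cite{LSS}, in the form given in \cite[Section 1.1, Theorem 1.1 and the paragraph after it]{ISY}.

\begin{prop}[\cite{LSS,ISY}]\label{prop:known}
The elements $\xi_x$ $(x\in\tW^0)$ form an $R$-basis of a subring $\mathbb L\subset\mathbb A$.
This ring is the torus-equivariant $K$-homology of the affine Grassmannian, with scalars extended to $R$, and $\xi_x$ is the class of the ideal sheaf of the boundary of a Schubert variety.
In type $A_{n-1}$ there is a ring homomorphism $\mathbb L\to\Z[h_1,\dots,h_k]$ with $e^\nu\mapsto1$ and $\xi_{\sigma w_\la}\mapsto\kks{\la}$ for all $\sigma\in\Omega$ and $\la\in\Pk$.
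\end{prop}

\section{Factoring out a translation, and a wall-crossing lemma}\label{sec:general}

In this section and the next the root system is arbitrary. We often refer to the following notation.
\begin{itemize}
\item[$(\mathsf N\gamma)$] $\gamma\in L^\vee$ is antidominant, $S=\{i\in I\mid\pr{\gamma}{\alpha_i}<0\}$, and $\varrho=\sum_{i\in S}\varpi_i$.
\end{itemize}
For structure sheaves, the counterpart of the next statement is the factorization theorem of \cite{ISY}.

\begin{prop}\label{prop:factor}
In the setting $(\mathsf N\gamma)$, for every $w\in W^0$ we have
\[
\xi_{w\tau_\gamma}=\xi_{\tau_\gamma}\,e^{\varrho}\,\bigl(T_we^{-\varrho}\cdot1\bigr).
\]
\end{prop}

\begin{proof}
Write $\tau=\tau_\gamma$.
If $i\in S$ then $s_i\tau<\tau$, so $T_i\xi_\tau=-\xi_\tau$, which means $s_i\xi_\tau=e^{\alpha_i}\xi_\tau$.
If $i\in I\setminus S$ then $s_i\tau=\tau s_i>\tau$, so $T_i\xi_\tau=T_\tau T_i\cdot 1=0$, which means $s_i\xi_\tau=\xi_\tau$.
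Hence $z=e^\varrho\xi_\tau$ is $\Wf$-invariant, and
$\xi_{w\tau}=T_w(e^{-\varrho}z)=z\,(T_we^{-\varrho}\cdot1)$.
\end{proof}

So we have to move an exponential past $T_w$. For $m\in\Z$ put
\[
T_i^{(m)}=(1-e^{\alpha_i})^{-1}(s_i-e^{m\alpha_i}).
\]
Then $T_i^{(0)}=T_i$ and $T_i^{(1)}=T_i+1$, and for $\nu\in L$,
\begin{equation}\label{eq:rel}
T_i^{(m+1)}-T_i^{(m)}=e^{m\alpha_i},\qquad
T_i^{(m)}e^\nu=e^{s_i\nu}\,T_i^{(m+\pr{\nu}{\alpha_i^\vee})},\qquad
T_i^{(1-m)}T_i^{(m)}=0 .
\end{equation}
The first two relations are immediate. The third product is a left multiple of $(s_i+e^{-m\alpha_i})(s_i-e^{m\alpha_i})=0$.

Let $V$ be the real vector space dual to the span of the simple affine coroots $\alpha_i^\vee$ ($i\in I\cup\{0\}$).
Each $\nu\in L$ defines a point of $V$ of level zero, compatibly with the action of $W$.
For a word $\bi=(i_1,\dots,i_l)$, not necessarily reduced, and $\zeta\in V$, define
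\[
\beta_a=s_{i_l}\cdots s_{i_{a+1}}\alpha_{i_a},\qquad
m_a=\lceil\pr{\zeta}{\beta_a^\vee}\rceil,\qquad
Y_\bi^\zeta=T_{i_1}^{(m_1)}\cdots T_{i_l}^{(m_l)} .
\]
We call the $\beta_a$ the roots of $\bi$. If the word $\bb$ has product $y\in W$, then
\begin{equation}\label{eq:Y}
Y^\zeta_{\ba\bb}=Y_\ba^{y\zeta}\,Y_\bb^\zeta,\qquad
Y_\bb^\zeta\,e^\nu=e^{y\nu}\,Y_\bb^{\zeta+\nu}.
\end{equation}

Fix $M\ge0$. Let $\Gamma$ be the finite set of positive roots which occur, up to sign, as roots of words of length at most $M$.
The \textit{walls} are the hyperplanes $H_{\beta,m}=\{\zeta\mid\pr{\zeta}{\beta^\vee}=m\}$ with $\beta\in\Gamma$ and $m\in\Z$.
They form a locally finite arrangement, and $Y_\bi^\zeta$ is constant on its chambers when $\bi$ has length at most $M$.

\begin{lemm}\label{lem:wall}
Consider words and elements of length at most $M$.
\begin{enumerate}
\item Let $\zeta$ lie on no wall. If $\bi$ is not reduced then $Y_\bi^\zeta=0$. If $\bi$ is a reduced word for $x$, then $Y^\zeta_x:=Y_\bi^\zeta$ depends only on $x$.
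\item Let $\zeta_+$ and $\zeta_-$ lie in adjacent chambers separated by $H_{\beta,m}$, with $\pr{\zeta_+}{\beta^\vee}>m$. Then
\[
Y_x^{\zeta_+}-Y_x^{\zeta_-}=
\begin{cases}
e^{-m\,x\beta}\,Y^{\zeta_-}_{xs_\beta}&\text{if }xs_\beta\lessdot x,\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{lemm}

\begin{proof}
We use induction on the length of $\bi$.

Suppose $\bi$ is not reduced. Write $\bi=\ba\,i\,\bb$, where $\bb$ is a reduced word for some $y$ with $s_iy<y$.
By \eqref{eq:Y} and induction we may assume that $\bb$ begins with $i$.
The two adjacent letters $i$ have opposite roots. Since $\zeta$ is on no wall, their exponents add up to $1$. So $Y_\bi^\zeta=0$ by \eqref{eq:rel}.

Now let $\bi$ be a reduced word for $x$. Its roots are the positive roots made negative by $x$, each occurring once.
If $\beta$ is not among them, then $Y_\bi^{\zeta_+}=Y_\bi^{\zeta_-}$.
Otherwise write $\bi=\ba\,i\,\bb$, where the displayed letter has root $\beta=y^{-1}\alpha_i$ and $y$ is the product of $\bb$.
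Choose $\zeta$ in the common facet of the two chambers and on no other wall.
Then $s_iy\zeta+m\alpha_i=y\zeta$, and the product of $\ba$ sends $\alpha_i$ to $-x\beta$. By \eqref{eq:rel} and \eqref{eq:Y},
\[
Y_\bi^{\zeta_+}-Y_\bi^{\zeta_-}
=Y_\ba^{s_iy\zeta}\,e^{m\alpha_i}\,Y_\bb^\zeta
=e^{-m\,x\beta}\,Y_\ba^{y\zeta}Y_\bb^\zeta
=e^{-m\,x\beta}\,Y_{\ba\bb}^\zeta .
\]
The roots of $\ba\bb$ are the other roots of $\bi$, some of them reflected by $s_\beta$. None equals $\pm\beta$, so $Y_{\ba\bb}^\zeta=Y_{\ba\bb}^{\zeta_-}$.
The word $\ba\bb$ has product $xs_\beta$, and it is reduced exactly when $xs_\beta\lessdot x$.
By induction, the jump of $Y_\bi^\zeta$ across the wall is therefore the one stated in (2), and it depends only on $x$.

Finally, $Y_\bi^\zeta=T_x$ on the chamber where $-1<\pr{\zeta}{\beta^\vee}<0$ for all $\beta\in\Gamma$.
Every chamber is reached from this one by crossing finitely many walls, so $Y_\bi^\zeta$ depends only on $x$.
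\end{proof}

\section{A factorization of $\kks{P\cup\la}$}\label{sec:chains}

\begin{defi}
Assume $(\mathsf N\gamma)$. Let $x\gtrdot xs_\beta$ be a cover in $W^0$ with $\beta>0$, and write $\beta^\vee=\sum_{i\ge0}c_i\alpha_i^\vee$.
The {\rm bond} of the cover is $b=-\pr{\varrho}{\beta^\vee}$, which is nonnegative by \eqref{eq:inv}.
A {\rm mark} is an integer $0\le m<b$, with {\rm label} $\frac1b(m,c_0,c_1,\dots)$.
An {\rm $S$-chain} starting at $w$ is a sequence $C$ of covers
\[
w=x_0\gtrdot x_1\gtrdot\dots\gtrdot x_l\qquad(l\ge0,\ x_a=x_{a-1}s_{\beta_a}\in W^0)
\]
with marks $m_1,\dots,m_l$, whose labels strictly decrease in lexicographic order. We put
\[
\operatorname{end}(C)=x_l,\qquad \wt(C)=\varrho-w\varrho-\sum_{a=1}^l m_a\,x_{a-1}\beta_a\in L .
\]
\end{defi}

\begin{theo}\label{thm:general}
In the setting $(\mathsf N\gamma)$, for every $w\in W^0$ we have
\[
\xi_{w\tau_\gamma}=\xi_{\tau_\gamma}\sum_C e^{\wt(C)}\,\xi_{\operatorname{end}(C)},
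\]
summed over all $S$-chains $C$ starting at $w$.
\end{theo}

\begin{proof}
Take $M=l(w)$. For a small transcendental $\epsilon>0$, define $\eta\in V$ by $\pr{\eta}{\alpha_i^\vee}=\epsilon^{i+1}$.
We may assume $0<\pr{\eta}{\beta^\vee}<1$ for all $\beta\in\Gamma$. Consider the segment
\[
\zeta(\vartheta)=-\vartheta\varrho-\eta\qquad(0\le\vartheta\le1).
\]
Its endpoints lie on no wall. For $x\in W$ of length at most $M$ we have $Y_x^{\zeta(0)}=T_x$, and \eqref{eq:Y} gives
\begin{equation}\label{eq:start}
T_we^{-\varrho}=e^{-w\varrho}\,Y_w^{\zeta(1)}.
\end{equation}

For $\beta\in\Gamma$ put $b=-\pr{\varrho}{\beta^\vee}$ and $\beta^\vee=\sum c_i\alpha_i^\vee$.
If $b=0$, the segment meets no wall $H_{\beta,m}$. If $b\ne0$, the line containing it meets $H_{\beta,m}$ at the time
\[
\vartheta(\beta,m)=\frac1b\Bigl(m+\sum_ic_i\epsilon^{i+1}\Bigr).
\]
Distinct positive coroots are not proportional and $\epsilon$ is transcendental, so distinct walls are met at distinct times.
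When $b>0$, we have $0<\vartheta(\beta,m)<1$ exactly for $0\le m<b$, and later times lie on the positive side of the wall.
There are finitely many such pairs $(\beta,m)$.
So for small $\epsilon$ their times are ordered as their labels are ordered lexicographically, and all these times are less than $1-\epsilon$.

Let $x\in W^0$ with $l(x)\le M$, and let $\zeta(\vartheta)$ lie on no wall.
Every cover $xs_\beta\lessdot x$ in $W$ has $b\ge0$ by \eqref{eq:inv}. Hence Lemma \ref{lem:wall} gives
\begin{equation}\label{eq:rec}
Y_x^{\zeta(\vartheta)}\cdot1=\xi_x+\sum_{(\beta,m)}e^{-m\,x\beta}\;Y_{xs_\beta}^{\zeta(\vartheta')}\cdot1 .
\end{equation}
The sum is over $xs_\beta\lessdot x$ and $0\le m<b$ with $\vartheta(\beta,m)<\vartheta$, and $\vartheta'$ is slightly smaller than $\vartheta(\beta,m)$.

We claim that the terms with $xs_\beta\notin W^0$ vanish.
Such an element has a reduced word ending in some $i\in I$.
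Since $\pr{\varrho}{\alpha_i^\vee}\in\{0,1\}$ and $0<\vartheta'<1-\epsilon$, we have $-1<\pr{\zeta(\vartheta')}{\alpha_i^\vee}<0$.
So the last factor of $Y_{xs_\beta}^{\zeta(\vartheta')}$ is $T_i$, which kills $1$.

We may therefore iterate \eqref{eq:rec} inside $W^0$, starting from $x=w$ and $\vartheta=1$.
The terms produced are indexed by the $S$-chains starting at $w$.
Now apply \eqref{eq:start} and Proposition \ref{prop:factor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chains}]
Take $\gamma=-\sum_ia_i\varpi_{t_i}^\vee$, so that $S=\{t_1,\dots,t_d\}$.
By \eqref{eq:rect}, the homomorphism of Proposition \ref{prop:known} sends $\xi_{w_\la\tau_\gamma}$ to $\kks{P\cup\la}$ and $\xi_{\tau_\gamma}$ to $\kks{P}$.
The reflection in $\beta=r\delta-(\alpha_p+\dots+\alpha_{q-1})$ exchanges $q$ and $p+rn$.
Hence the bonds and labels above are those of the Introduction, and $S$-chains are $P$-chains.
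\end{proof}

\section{A factorization of $\kks{R_t\cup\la}$ over an interval}\label{sec:interval}

\subsection{Statements}

We return to type $A_{n-1}$ and fix $t$. For $w\in W^0$ put
\[
F^+(w)=\{w(q)+rn\mid t<q\le n,\ r\ge0\},\qquad
F^-(w)=\{w(p)-rn\mid1\le p\le t,\ r\ge1\}.
\]
We call the elements of $F(w)=F^+(w)\cup F^-(w)$ \textit{frozen}, and we drop $w$ when it is understood.
Thus $F^+$ consists of the holes on the \textit{upper} runners, those of $w(t+1),\dots,w(n)$, and $F^-$ consists of the beads on the other, \textit{lower}, runners. Note that
\[
F^++n\subset F^+,\qquad F^--n\subset F^-,\qquad \max F^-<\min F^+-n .
\]

Say that $v$ \textit{agrees} with $w$ at $x$ if $N_v(x-1)=N_w(x-1)$ and $N_v(x)=N_w(x)$.
In that case $x$ is a bead of both or of neither.
For $v\le w$ one of the two equalities can suffice:
\begin{equation}\label{eq:agree}
v\text{ agrees with $w$ at }x\iff
\begin{cases}
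N_v(x)=N_w(x)&\text{if }x\notin B_w,\\
N_v(x-1)=N_w(x-1)&\text{if }x\in B_w,
\end{cases}
\end{equation}
because $0\le N_v(x-1)-N_v(x)\le1$. Define
\[
\cS(w)=\{v\in W^0\mid v\le w,\text{ and $v$ agrees with $w$ at every frozen position}\}.
\]
This is the set described in Theorem \ref{thm:interval}.
Conjugation replaces $t$ by $n-t$, exchanges the roles of $F^+$ and $F^-$, and respects the definition of $\cS(w)$.

If $v\in\cS(w)$ and $v\le v'\le w$, then clearly $v'\in\cS(w)$. The proof of Theorem \ref{thm:interval} thus has three steps.
\begin{itemize}
\item \underline{Step (A)}: the quotient is the sum over $\cS(w)$.
\item \underline{Step (B)}: $\cS(w)$ is described by conditions on windows.
\item \underline{Step (C)}: $\cS(w)$ has a least element.
\end{itemize}

\subsection{Step (A)}

\begin{prop}\label{prop:sum}
For $w\in W^0$ we have $e^{w\varpi_t}\,T_we^{-\varpi_t}\cdot1=\sum_{v\in\cS(w)}\xi_v$.
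\end{prop}

\begin{proof}
Denote the left-hand side by $\Phi_w$, and the indicator function of $\cS(w)$ by $\chi_w$.
The statement holds for the identity.
Assume it for $w$, and let $w'=s_i\cdot w>w$.
Then $w(q)\equiv i$ and $w(p)\equiv i+1 \pmod n$ for some $p<q$.
By \eqref{eq:rel} we have $\Phi_{w'}=T_i^{(b)}\Phi_w$, where $b$ is the bond of $w'\gtrdot w$ for $S=\{t\}$.
That is, $b=1$ if $p\le t<q$, and $b=0$ otherwise. By \eqref{eq:action} it suffices to prove
\begin{equation}\label{eq:goal}
\chi_{w'}(v)=
\begin{cases}
\chi_w(v\dn)&\text{if }p\le t<q,\\
\chi_w(v\dn)-\chi_w(v)&\text{otherwise.}
\end{cases}
\end{equation}
By \eqref{eq:lift} we may assume $v\le w'$, so that $v\dn\le w$.

A \textit{block} is a pair $\{c,c+1\}$ with $c\equiv i$.
We record its pattern by writing $\bullet$ for a bead and $\circ$ for a hole.
The action of $s_i$ swaps the two positions of each block, and it changes $N_v(c)$ only for $c\equiv i$.
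The elements $w$ and $v\dn$ have no block $\HB$.
Also $F(w')=s_iF(w)$.
A frozen position outside the blocks is frozen for both $w$ and $w'$, and agreement there is unaffected by applying $s_i$ to either element.

\smallskip
\textit{Case 1: $p\le t<q$.}
A block meeting $F(w)$ has $c\in F^+(w)$ or $c+1\in F^-(w)$.
Its pattern, for both $w$ and $w'$, is then $\HH$ or $\BB$ respectively.
By conjugation it is enough to consider $\HH$, where $c$ is frozen for $w$ and $c+1$ is frozen for $w'$.
If $v$ agrees with $w'$ at $c+1$, then it also agrees at $c$ by \eqref{eq:agree}.
If $v\dn$ agrees with $w$ at $c$, then $c$ is a hole of $v\dn$. So is $c+1$, and $v\dn$ also agrees at $c+1$.
Each of the two conditions is thus equivalent to $N_v(c\pm1)=N_w(c\pm1)$. This proves \eqref{eq:goal}.

\smallskip
\textit{Case 2: $p$ and $q$ lie on the same side of $t$.}
By conjugation we may assume that both runners are upper.
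The blocks $\BB$ of $w$ contain no frozen position.
In a block $\HH$ both positions are frozen for $w$ and $w'$, and agreement means $N_v(c\pm1)=N_w(c\pm1)$.
Call the blocks $\BH$ of $w$ \textit{active}. There is at least one, and they are consecutive.
In an active block, $c+1$ is frozen for $w$ and $c$ is frozen for $w'$.

Let $\mathcal U$ be the set of $v\le w'$ which agree with $w$ at all frozen positions outside the active blocks, and which satisfy $N_v(c+1)=N_w(c+1)$ for every active block.
It is stable under $s_i$. It contains $\cS(w)$, and by \eqref{eq:agree} it contains $\cS(w')$.
So both sides of \eqref{eq:goal} vanish outside $\mathcal U$.

Let $v\in\mathcal U$. In an active block, $N_v(c-1)\le N_{w'}(c-1)=N_v(c+1)+1$, so $v$ has at most one bead there.
The functions $N_w$ and $N_{w'}$ differ only at the first positions of active blocks. It follows that
\begin{itemize}
\item $v\in\cS(w)$ if and only if $v$ has the pattern $\HB$ in no active block;
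\item $v\in\cS(w')$ if and only if $v$ has the pattern $\HB$ in every active block.
\end{itemize}
In particular $u=v\dn$ lies in $\cS(w)$, and it remains to show that one of these two alternatives holds.

If neither holds, then $u$ has the pattern $\BH$ in some active block and $\HH$ in another.
Since $B_u-n\subset B_u$, there are active blocks at $c$ and $c+n$ with $c\in B_u$ and $c+n\notin B_u$.
We have $N_u=N_w$ at $c$ and at $c+n$.
Let $h\ge c+1$ be the largest element of $F^+(w)$ below $c+n$.
Then $N_u(h)=N_w(h)$, so $u$ and $w$ have the same number $j$ of beads in $(h,c+n]$.
In both $(h,c+n]$ and $(h-n,c]$, the beads of $w$ are exactly the positions on upper runners, by the choice of $h$ and because $h-n>\max F^-$.
So $w$ has $j$ beads in $(h-n,c]$.
But $u$ has at least $j+1$ beads there, namely $c$ and the translates of its beads in $(h,c+n]$.
This gives $N_u(h-n)>N_w(h-n)$, contradicting $u\le w$.
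\end{proof}

\subsection{Step (B)}

\begin{lemm}\label{lem:window}
An element $v\in W^0$ lies in $\cS(w)$ if and only if both of the following hold.
\begin{itemize}
\item[(U)] For $t<q\le n$: \ $v(q)\le w(q)$ and $[v(q)-n,\,w(q)-n]\cap F^+=\emptyset$.
\item[(L)] For $1\le p\le t$: \ $v(p)\ge w(p)$ and $[w(p),\,v(p)]\cap F^-=\emptyset$.
\end{itemize}
\end{lemm}

\begin{proof}
Conjugation exchanges (U) and (L).

Let $v\in\cS(w)$ and $q>t$. At $c=w(q)\in F^+$ we have $N_v(c)=N_w(c)$ and $N_v(c-n)\le N_w(c-n)$.
By \eqref{eq:tops}, at most $n-q$ entries of the window of $v$ exceed $w(q)$, so $v(q)\le w(q)$.
Next let $h\in F^+$ with $h\le w(q)-n$. The inequality is strict because $w(q)-n$ is a bead.
As $N_v=N_w$ at $h$ and $h+n$, the two windows have equally many entries above $h+n$. Hence $v(q)>h+n$. This proves (U).

Conversely, assume (U) and (L). We have
\[
N_v(c)=\max_{0\le j\le n}\ \sum_{j<p\le n}\Bigl\lfloor\frac{v(p)-c-1}{n}\Bigr\rfloor ,
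\]
and the sum for $j=0$ does not depend on $v$.
Each sum is at most the corresponding sum for $w$: by (U) if $j\ge t$, and by (L) applied to the complementary sum if $j<t$. So $v\le w$.
Let $h\in F^+$. By \eqref{eq:tops}, $N_v(h)=\sum_{r\ge1}\#\{p\mid v(p)>h+rn\}$.
Indices $p\le t$ contribute nothing for $v$ or $w$, since $v(t+1)\le w(t+1)\le h$.
By (U), the other indices contribute equally for $v$ and $w$.
So $v$ agrees with $w$ on $F^+$ by \eqref{eq:agree}, and on $F^-$ by conjugation.
\end{proof}

\subsection{Step (C)}

Let $u\in\cS(w)$. Let $x$ be a top of $u$ and $y$ a hole of $u$ with $x-n<y<x$, and write $y=u(p)+rn$ with $r\ge0$.
The \textit{move} $(y,x)$ replaces the beads $x,x-n,\dots,x-rn$ by $y,y-n,\dots,y-rn$.
The result is an element of $W^0$ smaller than $u$. Call the move \textit{allowed} if
\[
[y,x]\cap F^+(w)=\emptyset\qquad\text{and}\qquad[y-rn,\,x-rn]\cap F^-(w)=\emptyset .
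\]
In that case none of the intervals $[y-an,x-an]$, $0\le a\le r$, contains a frozen position, so the result again lies in $\cS(w)$.
Call $u$ \textit{terminal} if it has no allowed move. These notions are invariant under conjugation.

\begin{prop}\label{prop:terminal}
The set $\cS(w)$ has exactly one terminal element, which is its least element.
It is reached from $w$ by performing allowed moves in any order for as long as possible.
\end{prop}

\begin{proof}
Every element of $\cS(w)$ descends to a terminal one by allowed moves. So it suffices to show that two terminal elements $u,u'$ are equal.

\vspace{2mm}
\noindent{\bf Claim 1.} \textit{Let $h<h'$ be consecutive elements of $F^+$, and let $x\in(h,h')$ be a top of $u$.
Let $y=u(p)+rn\in(h,x)$ with $r\ge0$.
Then $p\le t$, and $v(p)+rn\in(h,x)$ for every $v\in\cS(w)$.}

\vspace{1mm}
\textit{Proof of Claim 1.}
Since $h'\le h+n$, the pair $(y,x)$ is a move.
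It is not allowed, so $[u(p),x-rn]$ meets $F^-$.
Thus $u(p)\le\max F^-<w(t)\le u(t)$, and $p<t$.
Let $g$ be the least element of $F^-$ above $w(p)$. Then $g\le w(p)+n$, and (L) gives $u(p)<g\le x-rn$.
By (L) again, $v(p)+rn$ lies in $[w(p)+rn,\,g+rn)$. So it is enough to show that $w(p)+rn>h$.

Suppose $w(p)+rn\le h$, and let $J$ be the set of integers in $(h,g+rn)$.
Then $y\in J$, $J\subset(h,h')$, and $J-rn\subset(w(p),g)$.
So the elements of $J$ have distinct residues, all different from that of $w(p)$.
For $j=w(a)+mn\in J$, with $1\le a\le n$, we show that $u(a)+mn\in J$.
\begin{itemize}
\item Let $a>t$. As $j\notin F^+$, we have $m\le-1$. Then $h-(m+1)n$ lies in $F^+$ and is less than $w(a)-n$. By (U), $h<u(a)+mn\le j$.
\item Let $a\le t$. As $j-rn\notin F^-$, we have $m\ge r$. Then $g-(m-r)n$ lies in $F^-$ and is greater than $w(a)$. By (L), $j\le u(a)+mn<g+rn$.
\end{itemize}
The map $w(a)+mn\mapsto u(a)+mn$ is therefore an injection $J\to J$.
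It misses $y\equiv u(p)$, because $a=p$ does not occur.
This is impossible for a finite set, and Claim 1 follows.

\vspace{2mm}
\noindent{\bf Claim 2.} \textit{The elements $u$ and $u'$ have the same tops above $\min F^+$.}

\vspace{1mm}
\textit{Proof of Claim 2.}
No top lies in $F^+$. By (U), $u$ and $u'$ have equally many tops between any two consecutive elements of $F^+$.
Suppose the claim fails, and let $(h,h')$ be the rightmost such gap in which their tops differ.
Let $z$ be the least position in this gap which is a top of only one of them, say of $u'$.
Then $u$ has a top in $(z,h')$. Let $x$ be the least one.

The tops in $(h,z)\cup(h',\infty)$ are common to $u$ and $u'$. Call their runners \textit{settled}.
Let $Y$ be the set of positions in $(h,x)$ on unsettled runners. Then $z\in Y$.
Every $y\in Y$ is a hole of $u$. Otherwise the top of its runner would be either $y$, which would force $y<z$, or at least $y+n>h'$; in both cases the runner would be settled.

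So each $y\in Y$ has the form $u(p)+rn$ with $r\ge0$.
By Claim 1, $p\le t$ and $u'(p)+rn\in(h,x)$.
The top $u'(p)-n$ is below $\min F^+$, so its runner is unsettled, and $u'(p)+rn\in Y$.
Distinct elements of $Y$ have distinct residues and hence distinct $p$.
Thus $u(p)+rn\mapsto u'(p)+rn$ is a bijection $Y\to Y$, and all its values are holes of $u'$.
But $z\in Y$ is a bead of $u'$. This contradiction proves Claim 2.

\vspace{2mm}
By conjugation, $u$ and $u'$ also have the same first holes below $\max F^-$.
The remaining runners have their top below $\min F^+$ and their first hole above $\max F^-$.
They are the same runners for $u$ and $u'$, and the window entries on them have the same sum.

Suppose two of these entries satisfy $u(q)>u(p)+n$.
Put $x=u(q)-n$, and let $y\equiv u(p)$ lie in $(x-n,x)$. Then $(y,x)$ is an allowed move, which is impossible.
So the remaining entries of $u$ differ pairwise by less than $n$, which means that they are consecutive elements of the union of the remaining runners.
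The same holds for $u'$. Such a set of entries is determined by its sum, and hence $u=u'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
By Proposition \ref{prop:terminal}, $\cS(w_\la)$ is an interval $[w_\nu,w_\la]$.
With $\tau=\tau_{-\varpi_t^\vee}$, Propositions \ref{prop:factor} and \ref{prop:sum} give the equivariant identity
\[
\xi_{w_\la\tau}=e^{\varpi_t-w_\la\varpi_t}\,\xi_\tau\sum_{\nu\le\mu\le\la}\xi_{w_\mu}.
\]
Now apply Proposition \ref{prop:known} and \eqref{eq:rect}.
\end{proof}

\section{Discussions}\label{sec:discuss}

\subsection{The behavior of minindex}

Section 6 of \cite{T1} lists three expected properties of $\minindex$.
The first, that $\mu\subset\la$ implies $\minindex(\mu,t)\le\minindex(\la,t)$, is false.
For $k=t=3$, the partitions $(1,1)\subset(3,1)$ have windows $(-1,2,4,5)$ and $(-1,1,2,8)$.
Lemma \ref{lem:window} gives $\minindex((1,1),3)=(1,1)$ and $\minindex((3,1),3)=\emptyset$.
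Part (1) below is a corrected version, and parts (2) and (3) are the other two expected properties.

\begin{prop}
Let $\la,\mu\in\Pk$, and let $1\le s,t\le k$ with $s\ne t$.
\begin{enumerate}
\item If $\mu\preceq\la$ in the weak order, then $\minindex(\mu,t)\le\minindex(\la,t)$.
\item $\minindex(R_s\cup\la,t)=R_s\cup\nu$ for some $\nu\ge\minindex(\la,t)$.
\item $\minindex(R_s\cup R_s\cup\la,t)=R_s\cup\minindex(R_s\cup\la,t)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $s_i\cdot w>w$ and $v\in\cS(s_i\cdot w)$, then $v\dn\in\cS(w)$ by \eqref{eq:goal}. This gives (1).

For (2) and (3), regard $\cS$ as a set of partitions. It suffices to prove
\[
\cS(R_s\cup\la)\subset\{R_s\cup\nu\mid\nu\in\cS(\la)\},
\]
with equality when $\la$ has the form $R_s\cup\la'$. (The least element is the unique one of smallest size.)
By conjugation we may assume $s>t$.
Let $w=w_\la$, and for $v\in W^0$ let $\hat v$ be obtained by adding $n$ to $v(s+1),\dots,v(n)$.
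Up to a fixed shift, which does not affect (U) and (L), the map $v\mapsto\hat v$ adjoins $R_s$.

Suppose an increasing window $u$ satisfies (U) and (L) relative to $\hat w$.
Since $w(s)\in F^+(\hat w)$ and $w(s)<\hat w(s+1)-n$, we get $u(s+1)-n>w(s)\ge u(s)$. So $u=\hat v$ for some $v$.
For indices up to $s$, the conditions on $(\hat v,\hat w)$ are those on $(v,w)$.
For $q>s$, they are those on $(v,w)$ together with the requirement that $[v(q)-n,w(q)-n]$ avoid $w(q')-n$ for $t<q'\le s$.
If $w(s+1)>w(s)+n$, this extra requirement is automatic, since (U) for $(v,w)$ gives $v(q)-n>w(s)$.
\end{proof}

The last expectation of \cite[Section 6]{T1} also holds.

\begin{prop}
There are pairwise disjoint sets $I_{\mu,t}$ $(\mu\in\Pk)$ such that $I_{\mu,t}$ is an order filter of $[\emptyset,R_t\cup\mu]$ and
$\kks{\mu}\,\kkt{R_t}=\sum_{\nu\in I_{\mu,t}}\kks{\nu}$. For every $\la\in\Pk$,
\[
\bigsqcup_{\minindex(\la,t)\le\mu\le\la}I_{\mu,t}=[\minindex(R_t\cup\la,t),\,R_t\cup\la].
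\]
\end{prop}

\begin{proof}
Let $\tau=\tau_{-\varpi_t^\vee}$, let $w_0\in\Wf$ be the longest element, and put $\tau'=w_0\tau w_0$.
By \eqref{eq:rect}, $\nu\le R_t\cup\mu$ is equivalent to $\sigma w_\nu\le w_\mu\tau w_0=(w_\mu w_0)\tau'$, and lengths add in the last product.
Apply the lifting property along a reduced expression of $\tau'$.
This yields $x\in W$, independent of $\mu$, such that the condition is equivalent to $x\le w_\mu w_0$.
Taking the minimal representative of $x\Wf$, we obtain a map $\phi\colon\Pk\to\Pk$ with
\[
\nu\le R_t\cup\mu\iff\phi(\nu)\le\mu .
\]
This equivalence shows that $\phi$ preserves order, and that $I_{\mu,t}=\phi^{-1}(\mu)$ is an order filter of $[\emptyset,R_t\cup\mu]$.
The identity $\kkt{\mu}\kkt{R_t}=\kkt{R_t\cup\mu}$ of \cite{T3} and M\"obius inversion give the formula for $\kks{\mu}\kkt{R_t}$.

Finally, $\kks{R_t\cup R_t}=\kks{R_t}\kkt{R_t}$ by \cite{T2}, and the coefficients in \eqref{eq:def-a} do not depend on the $a_i$.
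Hence $\kks{R_t\cup R_t\cup\la}/\kks{R_t}=\kkt{R_t}\,\kks{R_t\cup\la}/\kks{R_t}$. Expand both sides by Theorem \ref{thm:interval}.
\end{proof}

\subsection{Other types}

Say that a node $j\in I$ has the \textit{interval property} if, for $\tau=\tau_{-\varpi_j^\vee}$ and every $w\in W^0$, the quotient $\xi_{w\tau}/\xi_\tau$ becomes the sum over an interval of $W^0$ when all $e^\nu$ are set to $1$.
In type $A$ every node has it. Every other type has a fundamental weight that is not minuscule, so part (1) below shows that this characterizes type $A$.

\begin{prop}
The interval property fails {\rm(1)} whenever $\varpi_j$ is not minuscule, and {\rm(2)} for the minuscule weight $\varpi_1$ in type $D_4$.
\end{prop}

\begin{proof}
(1) Choose a positive root $\alpha$ with $\pr{\varpi_j}{\alpha^\vee}\ge2$.
The root $\delta-\alpha$ is an inversion of any regular antidominant translation in $W$.
So it is the root of a cover between two suffixes of a reduced word of this translation, and these suffixes lie in $W^0$.
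The bond is at least $2$, and by Theorem \ref{thm:general} a coefficient at least $2$ occurs.

(2) Use the standard coordinates, with $\alpha_0=\delta-\varepsilon_1-\varepsilon_2$, $\alpha_1=\varepsilon_1-\varepsilon_2$ and $\alpha_2=\varepsilon_2-\varepsilon_3$.
Identify $v\in W^0$ with $\kappa=v(0)\in\Z^4$, and put $|\kappa|=\sum|\kappa_i|$, which is even.
Then $s_0\cdot\kappa=(1-\kappa_2,1-\kappa_1,\kappa_3,\kappa_4)$.
We have $s_0\cdot\kappa<\kappa$ if and only if $\kappa_1+\kappa_2\ge2$, and for $i=1,2$ we have $s_i\cdot\kappa<\kappa$ if and only if $\kappa_i<\kappa_{i+1}$.

Let $x=\tau_{-2\varepsilon_1}$, $y=s_1s_2s_0$ and $w=yx$.
Every inversion of $x$ has bond $1$. By \eqref{eq:rel} and \eqref{eq:action},
\[
T_xe^{-\varpi_1}\cdot1=e^{-\varpi_1}f,\qquad f=\sum_{v\le x}\xi_v=\sum_{|\kappa|\le2}\xi_\kappa .
\]
The element $f$ is $\Wf$-invariant, since $T_if=0$ for $i\in I$.
Also $T_ye^{-\varpi_1}\cdot1=e^{-y\varpi_1}T_1(T_2+1)(T_0+1)\cdot1=e^{-y\varpi_1}\xi_y$.
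So, up to a monomial, the quotient for $w$ is $f\xi_y=T_1T_2T_0f$.
By \eqref{eq:action}, the elements $T_0f$, $T_2T_0f$ and $T_1T_2T_0f$ are the sums of $\xi_\kappa$ over $|\kappa|=4$ subject respectively to
\[
\kappa_1,\kappa_2\ge1;\qquad \kappa_1,\kappa_3\ge1,\ \kappa_2\le0;\qquad \kappa_2,\kappa_3\ge1,\ \kappa_1\le0 .
\]
The last set contains both $(-1,1,1,1)$ and $(-1,1,1,-1)$.
The dominant conjugate of a common lower bound $\kappa$ lies below both $(1,1,1,\pm1)$ in dominance order, which forces $|\kappa|\le2$.
So the set has no least element.
\end{proof}

We have not determined which of the remaining minuscule nodes outside type $A$ have the interval property.

\appendix
\section{Examples}

\noindent{\it Example 1.}
Let $\la=(r)$ and $b_u=\#\{i\mid t_i\ge u\}$.
The cover $(u)\gtrdot(u-1)$ has bond $b_u$, and its labels are $\frac1{b_u}(m_u,1^u,0^{n-u})$.
Since $b_{u-1}-b_u\in\{0,1\}$, the labels decrease exactly when the marks weakly decrease.
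So there are $\binom{b_r+s-1}{s}$ chains from $(r)$ to $(r-s)$, which recovers \cite[Theorem 23]{T1}.

\vspace{2mm}
\noindent{\it Example 2.}
Let $k=3$, $P=R_1\cup R_2\cup R_3$ and $\la=(2,1,1)$. The covers below $\la$ are as follows.
\[
\begin{array}{l|c|c|c}
\text{covers}&(p,q,r)&b&(c_0,c_1,c_2,c_3)\\\hline
211\gtrdot21&(1,4,2)&3&(2,1,1,1)\\
211\gtrdot3,\ \ 21\gtrdot2,\ \ 11\gtrdot1&(1,3,1)&2&(1,0,0,1)\\
211\gtrdot111,\ \ 21\gtrdot11,\ \ 2\gtrdot1&(2,4,1)&2&(1,1,0,0)\\
3\gtrdot2&(3,4,1)&1&(1,1,1,0)\\
111\gtrdot11&(1,2,1)&1&(1,0,1,1)\\
1\gtrdot\emptyset&(1,4,1)&3&(1,0,0,0)
\end{array}
\]
Omitting the superscript $(3)$, counting $P$-chains gives
\[
g_{P\cup\la}/g_P=g_{211}+3g_{21}+2g_3+2g_{111}+5g_2+5g_{11}+8g_1+9,
\]
in agreement with the last entry of \cite[Table 1]{T1}.

\vspace{2mm}
\noindent{\it Example 3.}
Let $k=t=3$ and $\la=(2,1)$, with window $(-1,1,4,6)$.
Then $0\in F^-$, so (L) forces $v(1)=-1$, and $g_{321}=g_3(g_{21}+g_{11})$.
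The tables of \cite{T1} show $(2)$ in place of $(1,1)$ here, which is a misprint.
Indeed, the Pieri rule $h_1g_{32}=g_{33}+g_{321}-g_{32}$ and Example 1 give
\[
g_{321}/g_3=(h_1h_2+h_2-h_3)+(h_1^2+h_1-h_2)=g_{21}+g_{11}.
\]

\begin{thebibliography}{LLMSSZ}

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \textit{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BG]{BG} H.~Bai and P.~L.~Guo, \textit{$K$-$k$-Schur functions are $k$-Schur positive}, arXiv:2610.01708.

\bibitem[BMS]{BMS} J.~Blasiak, J.~Morse and G.~H.~Seelinger, \textit{$K$-theoretic Catalan functions}, Adv. Math. 404 (2022).

\bibitem[Br]{Br} K.~Brahma, \textit{Pieri rules in the torus-equivariant $K$-homology of affine Grassmannians of type $A$}, arXiv:2611.40579.

\bibitem[ISY]{ISY} T.~Ikeda, M.~Shimozono and K.~Yamaguchi, \textit{Equivariant $K$-homology of affine Grassmannian and $K$-theoretic double $k$-Schur functions}, arXiv:2408.10956.

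\bibitem[LLMSSZ]{Book} T.~Lam, L.~Lapointe, J.~Morse, A.~Schilling, M.~Shimozono and M.~Zabrocki, \textit{$k$-Schur functions and affine Schubert calculus}, Fields Institute Monographs 33, Springer, 2014.

\bibitem[LLT]{LLT} A.~Lascoux, B.~Leclerc and J.-Y.~Thibon, \textit{Flag varieties and the Yang--Baxter equation}, Lett. Math. Phys. 40 (1997), 75--90.

\bibitem[LM]{LM} L.~Lapointe and J.~Morse, \textit{A $k$-tableau characterization of $k$-Schur functions}, Adv. Math. 213 (2007), 183--204.

\bibitem[LNS]{LNS} C.~Lenart, S.~Naito and D.~Sagaki, \textit{A general Chevalley formula for semi-infinite flag manifolds and quantum $K$-theory}, arXiv:2010.06143.

\bibitem[LP]{LP} C.~Lenart and A.~Postnikov, \textit{Affine Weyl groups in $K$-theory and representation theory}, Int. Math. Res. Not. (2007), arXiv:math/0309207.

\bibitem[LS]{LS} C.~Lenart and M.~Shimozono, \textit{Equivariant $K$-Chevalley rules for Kac--Moody flag manifolds}, arXiv:1203.3237.

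\bibitem[LSS]{LSS} T.~Lam, A.~Schilling and M.~Shimozono, \textit{$K$-theory Schubert calculus of the affine Grassmannian}, Compos. Math. 146 (2010), 811--852.

\bibitem[Mo]{Mo} J.~Morse, \textit{Combinatorics of the $K$-theory of affine Grassmannians}, Adv. Math. 229 (2012), 2950--2984.

\bibitem[Po]{Po} V.~Pons, \textit{Interval structure of the Pieri formula for Grothendieck polynomials}, arXiv:1206.6204.

\bibitem[T1]{T1} M.~Takigiku, \textit{Factorization formulas of $K$-$k$-Schur functions I}, arXiv:1704.08643.

\bibitem[T2]{T2} M.~Takigiku, \textit{Factorization formulas of $K$-$k$-Schur functions II}, arXiv:1704.08660.

\bibitem[T3]{T3} M.~Takigiku, \textit{A Pieri formula and a factorization formula for sums of $K$-theoretic $k$-Schur functions}, Algebr. Comb. 2 (2019), 447--480.

\end{thebibliography}

\end{document}
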